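# Finite canonization of relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a function on the $n$-element subsets of $\{1,\dots,N\}$, and let a relation on its values be given. We look for an $m$-element set on which the truth of the relation depends only on the order type of the arguments. For equality, Shelah proved that $N$ needs $n-1$ exponentiations; for a linear order it needs $n$. We prove a trichotomy for all non-constant binary relations and all $n\ge2$. The number of exponentiations is $n-1$ if the relation is stable, between $n$ and $n+O(1)$ if it is unstable of finite VC dimension, and $2n-1$ otherwise. We also show that a first order structure is dependent (NIP) if and only if each of its definable relations, of any arity, can be canonized with $n+O(1)$ exponentiations.

## §0 Introduction

Write $\beth_0(x)=x$ and $\beth_{k+1}(x)=2^{\beth_k(x)}$. Let $f$ be any function on the $n$-element subsets of $[N]=\{1,\dots,N\}$. Erdős and Rado [ErRa50] showed that if $N$ is at least some number $ER(n;m)$, then on some $m$-element set the truth of $f(u)=f(v)$ is decided by the order type of $(u,v)$. Their proof colours $2n$-tuples, and so costs $2n-1$ exponentiations. Lefmann and Rödl [LeRo] reduced this to $n$ and gave a lower bound, and Shelah [Sh564] closed the gap in the height:
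$$\beth_{n-1}(c_nm^2)\le ER(n;m)\le\beth_{n-1}(C_nm^{8(2n-1)}).$$
For the relation $f(u)<f(v)$ in a linear order, Reiher, Rödl, Sales, Sames and Schacht [RRSSS] proved that the right number is $n$. They report that Conlon, Fox and Sudakov also found the case $n=2$.

Both answers are far below $2n-1$, and they differ from each other. We ask which properties of a relation are responsible for this.

Let $\varphi\subseteq X_1\times\dots\times X_\ell$. An *$n$-system* on $[N]$ is a sequence $f=(f_1,\dots,f_\ell)$ of functions $f_j:[[N]]^n\to X_j$. It is *canonical* on $A\subseteq[N]$ if, for $u_1,\dots,u_\ell\in[A]^n$, the truth value of
$$\varphi(f_1(u_1),\dots,f_\ell(u_\ell))$$
depends only on the order type of $(u_1,\dots,u_\ell)$. The sets $u_j$ may overlap. Let $ER_\varphi(n,t;m)$ be the least $N$ such that any $t$ systems on $[N]$ are canonical on a common $m$-element set. The parameter $t$ plays the part of the number of colours in Ramsey's theorem. The *height* $h_\varphi(n)$ is the least $h$ such that for every $t$ there is $c$ with
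$$ER_\varphi(n,t;m)\le\beth_h(m^c)\qquad\text{for all }m\ge2.$$
The bound of [ErRa52] for Ramsey numbers gives $h_\varphi(n)\le\ell n-1$.

A relation $R\subseteq X\times Y$ is *stable* if for some $D$ there are no $a_1,\dots,a_D\in X$ and $b_1,\dots,b_D\in Y$ with $R(a_i,b_j)\Leftrightarrow i\le j$. Its *VC dimension* is the supremum of the sizes of finite subsets of $X$ that are shattered by the sets $R(\cdot,b)$. This is infinite exactly when every finite $0$–$1$ matrix occurs in $R$.

**0.1 Theorem.** Let $R$ be a non-constant binary relation and let $n\ge2$.

(a) If $R$ is stable, then $h_R(n)=n-1$.

(b) If $R$ is unstable, and $R$ and its transpose have VC dimension at most $d$, then $n\le h_R(n)\le n+3\cdot2^{d+2}$.

(c) If $R$ has infinite VC dimension, then $h_R(n)=2n-1$.

So the conclusion of Shelah's theorem holds for exactly the stable binary relations. These include every polynomial equation $p(a,b)=0$ between tuples over a field, and the edge relation of every $K_{s,s}$-free graph. For $n=1$ the distinction between (a) and (b) disappears, by the Erdős–Hajnal theorem for bounded VC dimension [NgScSe].

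A structure is *dependent* if every definable relation, under every partition of its variables, has finite VC dimension. Stable structures, o-minimal structures and $p$-adic fields are examples [Si].

**0.2 Theorem.** Let $\varphi$ be a non-constant relation of any arity, definable in a dependent structure. There is an integer $e(\varphi)\ge-1$ such that $h_\varphi(n)\le n+e(\varphi)$ for all $n\ge2$, with equality for all large $n$. If a structure is not dependent, then one of its definable relations has height $2n-1$ for all $n\ge2$.

For example, if $f$ takes values in $\mathbb R^d$, then the orientations of all simplices spanned by its values can be canonized with $n+O_d(1)$ exponentiations. Ramsey's theorem gives $(d+1)n-1$.

Two natural strengthenings of these theorems are false.

**0.3 Proposition.** (1) The numbers $e(R)$ are unbounded, even for binary semialgebraic $R$.

(2) The relation $x_1-x_2=x_3-x_4$, which is definable in the stable structure $(\mathbb R,+)$, has height at least $n$ for all $n\ge2$.

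The closest earlier results for general relations concern $n=1$. Malliaris and Shelah [MaSh] proved a polynomial bound in the stable case; see also [EnGr]. Semialgebraic and dependent relations are studied in [CFPSS], [BuMa], [ChStTh] and [AdTo].

Our proofs use the ramification method of [ErRa52]. The threshold functions and the final random choice in §1 come from [Sh564]; see also [RRSSS]. The use of rank follows [Sh:c] and [MaSh]. The argument of §2 is inspired by the shrinking of indiscernibles in dependent theories ([BaBe], [Si]). The lower bounds adapt [EHR] and [RRSSS].

We count exponentiations only. In particular, the gap $2^{cm^2}\le ER(2;m)\le2^{Cm^2\log m}$ (see [LeRo], [GHMS]) is not narrowed here.

## §1 The stable canonization lemma

**Notation.** Members of $[A]^n$ are identified with increasing tuples, and a concatenation such as $(w,x,v)$ is always assumed increasing. We write $A<B$ if every member of $A$ is below every member of $B$. The set $A_{>y}$ consists of the points of $A$ above all entries of $y$, and $A_{<y}$ is defined similarly. An *interval* of $A$ is a set of consecutive points of $A$. Truth values are $0$ and $1$.

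A *pattern* is a sequence of non-empty sets $e_1,\dots,e_\ell$ with union $[q]$. The members of $[q]$ are its *positions*. A system $f$ and a pattern define a two-colouring of increasing $q$-tuples,
$$P(x)=\varphi\bigl(f_1(x{\restriction}e_1),\dots,f_\ell(x{\restriction}e_\ell)\bigr).$$
An $n$-system is canonical on $A$ if and only if $P$ is constant on $[A]^q$ for each of the finitely many patterns with $|e_1|=\dots=|e_\ell|=n$.

In this section $C$ denotes constants that depend only on $R,n,t$. They may change from line to line.

**1.1 Lemma (Stable canonization).** If $R\subseteq X\times Y$ is stable and $n,t\ge1$, then $ER_R(n,t;m)\le\beth_{n-1}(m^C)$ for all $m\ge2$.

**Explanation of the proof.** One ramification costs one exponentiation and removes the dependence of $P$ on its top position. A pattern may have $2n$ positions, so this alone is too slow.

We use the $i$-th ramification for a second purpose as well. It arranges that, when the $i$-th argument from the top of $f_j$ varies, $R$ is constant with boundedly many exceptions on each of boundedly many intervals. A position that belongs to only one of $e_1,e_2$ can then be removed by a majority vote, at no cost. The endpoints of the intervals are carried along as thresholds, and the next ramification deals with them. The last step costs only a power. The exceptions accumulate to a sparse set, which a random choice avoids.

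A *threshold* on $S$ is a function $h:S\to\mathbb Z\cup\{\infty\}$. It is *long on* $S'\subseteq S$ if $h(z)>\max S'$ for all $z\in S'$. This property passes to subsets of $S'$.

**1.2 Claim.** Let $H$ be a family of at most $Q$ thresholds on $S$, where $Q\ge1$, $M\ge2$ and $|S|\ge(4QM)^{Q+1}$. There are $S'\subseteq S$ and subsets $S_1<\dots<S_M$ of $S'$ such that:

($\alpha$) $|S_j|\ge|S|/(4QM)^{r+1}$, where $r$ is the number of members of $H$ that are long on $S'$ but not on $S$;

($\beta$) if $h\in H$ is not long on $S'$, then $h(z)<\min S_{j+1}$ for all $j<M$ and $z\in S_j$.

*Proof.* Start with $S'=S$. Cut $S'$ into intervals $I_1<\dots<I_M$, each of size at least $|S'|/2M$. Suppose that some $h$ is not long on $S'$ and that, for some $j$, at least $|I_j|/2Q$ points $z\in I_j$ satisfy $h(z)>\max I_j$. Replace $S'$ by the set of these points and start again. This loses a factor of at most $4QM$ and makes $h$ long.

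When the process stops, let $S_j$ consist of those $z\in I_j$ for which $h(z)\le\max I_j$ for every $h$ that is not long on $S'$. Then $|S_j|\ge|I_j|/2$. $\square_{1.2}$

**1.3 Claim (Ramification).** For every $c$ there is $c'$ with the following property. Let $s\ge2$ and $|A|\ge2^{s^{c'}}$. We are to choose $a_1<\dots<a_s$ from $A$, one at a time. Before each choice an opponent, who sees the earlier choices, may add two-colourings of $A$ and thresholds on $A$ to a list. The list never has more than $s^c$ items. Then we can ensure that:

($\alpha$) each listed colouring is constant on the points chosen after it was listed;

($\beta$) for each listed threshold $h$, the points chosen after it was listed form an initial segment on which $h$ is *short*, followed by a final segment on which $h(a_i)>a_s$. Here $h$ is short at $a_i$ if $h(a_i)\le a_j$ for all $j>i$.

*Proof.* Keep a set $S$ of candidates, initially $A$. Before each choice, shrink $S$ so that the newly listed colourings are constant on it. Apply 1.2 to all listed thresholds with $M=2$ and $Q=s^c$. Choose $a_i\in S_1$ and replace $S$ by $S_2$.

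A threshold is either short at $a_i$ or long on a set containing $a_i$ and all later points. This gives ($\beta$). Each threshold becomes long at most once, so the total loss is a factor of at most $2^Q(8Q)^{Q+s}$. For suitable $c'$, the set $S$ is therefore always large enough for 1.2. $\square_{1.3}$

**1.4 Definition.** Fix $D$ as in the definition of stability, and put $L=2D+1$.

(1) For $V\subseteq X$, let $\operatorname{rk}(V)\ge0$ if $V\ne\emptyset$. Let $\operatorname{rk}(V)\ge r+1$ if for some $b\in Y$ both $\{a\in V:R(a,b)\}$ and $\{a\in V:\neg R(a,b)\}$ have rank at least $r$. The empty set has rank $-1$.

A stable relation has $\operatorname{rk}(X)<\infty$; see [Sh:c, II.2.2] or [Ho, Lemma 6.7.9]. So for non-empty $V$ and any $b$, one of these two parts has smaller rank than $V$. Fix such a part and call it $E(V,b)$.

(2) A function $a:I\to X$ is *settled* if, for every $b\in Y$, the function $x\mapsto R(a(x),b)$ takes one of its two possible values fewer than $L$ times.

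(3) A sequence $a_1,\dots,a_r\in V$ is *free in $V$* if the following holds for each $T\subseteq[r]$ with $1\le|T|\le L$. If some $E(V,b)$ contains $\{a_i:i\in T\}$, then some $E(V,b_T)$ contains this set and contains no $a_j$ with $j>\max T$.

The transpose of $R$ is stable with the same $D$. We use the same notions for $Y$-valued functions, and put $\rho=\max(\operatorname{rk}X,\operatorname{rk}Y)$.

**1.5 Claim.** (1) A sequence that is free in $V$ is settled.

(2) If $M\ge2$ and $|A|\ge(2M^L)^{\rho+1}$, then every $a:A\to X$ is settled on some $M$-element set.

*Proof.* (1) Suppose that $E(V,b)$ contains $a_{i_1},\dots,a_{i_L}$, where $i_1<\dots<i_L$. Let $b_j=b_{\{i_1,\dots,i_j\}}$. Then $a_{i_p}\in E(V,b_j)$ if and only if $p\le j$. For $D+1$ of the indices $j$, the set $E(V,b_j)$ is defined by the same one of $R$ and $\neg R$. In the first case we contradict the choice of $D$ at once. In the second we do so after reversing the order and shifting one index. Hence each $E(V,b)$ contains fewer than $L$ terms.

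(2) Put $\varepsilon=1/(2M^L)$, and start with $V=X$ and $S=A$. If more than $\varepsilon|S|$ points of $S$ have their values in some $E(V,b)$, replace $S$ by these points and $V$ by $E(V,b)$. This can happen at most $\rho$ times, so at the end $|S|\ge2M$.

Now choose $M$ distinct points of $S$ one at a time, in any order. For each set $T$ of at most $L$ earlier points whose values lie in some $E(V,b)$, fix such a $b_T$ and avoid the points with values in $E(V,b_T)$. This excludes at most $\varepsilon M^L|S|=|S|/2$ points, so the choice is possible. The resulting sequence of values is free in $V$. $\square_{1.5}$

Let $r\ge1$. A two-colouring $F$ of $[I]^r$ is *almost $\gamma$ on $I$* if, for every $B\subseteq I$, at most $C|B|^{r-1}$ members of $[B]^r$ have $F\ne\gamma$. For $r=0$ this means $F=\gamma$. We say that $F$ is *almost constant* if it is almost $0$ or almost $1$. These properties pass to subsets of $I$. Every colouring is almost constant on a set of bounded size. If $F(z,\cdot)$ is almost $\gamma$ on $I_{>z}$ for each $z\in I$, with the same $\gamma$, then $F$ is almost $\gamma$ on $I$.

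**1.6 Claim.** Let $B<J$ and $|B|=2L-1$, and let $F$ be a two-colouring of $[B\cup J]^{r+1}$. Assume:

($\alpha$) for each $v\in[J]^r$, the function $F(\cdot,v)$ takes one of the two values fewer than $L$ times on $(B\cup J)_{<v}$;

($\beta$) for each $x\in B$, the colouring $F(x,\cdot)$ is almost constant on $J$.

Then $F$ is almost constant on $J$.

*Proof.* Let $F(x,\cdot)$ be almost $\gamma_x$, and let $\gamma$ be the majority value of the $\gamma_x$. Fix $J'\subseteq J$. For all but $C|J'|^{r-1}$ tuples $v\in[J']^r$ we have $F(x,v)=\gamma_x$ for every $x\in B$. For such $v$ the value $\gamma$ is taken at least $L$ times, so the other value is taken fewer than $L$ times. Hence at most $(C+L)|J'|^r$ members of $[J']^{r+1}$ have $F\ne\gamma$. $\square_{1.6}$

Fix $t$ systems on $[N]$. The letter $g$ will stand for any of their $2t$ functions. For $1\le j\le n$ define a two-colouring
$$\chi_{g,j}(w,x_1,\dots,x_{2L},v),\qquad|w|=n-j,\quad|v|=j-1.$$
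If $g$ is $X$-valued, it equals $1$ when there is $b\in Y$ for which exactly $L$ of the statements $R(g(w,x_p,v),b)$ are true. For $Y$-valued $g$ use the transpose. Thus $x\mapsto g(w,x,v)$ is settled on $I$ if and only if $\chi_{g,j}(w,\cdot,v)$ vanishes on $[I]^{2L}$.

For a pattern $(e_1,e_2)$ on $[q]$, let $k(i)$ be the least $k\ge0$ such that each of $e_1,e_2$ has at most $i$ members above $k$. So $k(0)=q$ and $k(n)=0$. For $1\le i\le n$ we have $k(i)<k(i-1)$, and:

$(*)$ Each position $k$ with $k(i)<k<k(i-1)$ belongs to just one of $e_1,e_2$, and is at most the $i$-th member of that set, counting from the top.

Indeed, by minimality one of the two sets has exactly $i$ members in $[k(i-1),q]$. That set cannot contain $k$.

**1.7 Claim.** If $s\ge2$ and $N\ge\beth_{n-1}(s^C)$, then there are sets $[N]=A_0\supseteq A_1\supseteq\dots\supseteq A_{n-1}$, with $|A_{n-1}|\ge s$, such that for each $i$:

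(a) For $j>i$, the colouring $\chi_{g,j}$ on $A_i$ does not depend on its last $i$ coordinates.

(b) For $1\le j\le i$ and $w\in[A_i]^{n-j}$, the set $(A_i)_{>w}$ splits into at most $\rho+1$ intervals $I$ such that $x\mapsto g(w,x,v)$ is settled on $I_{<v}$ for every $v\in[A_i]^{j-1}$.

(c) For each system and pattern, and each $y\in[A_i]^{k(i)}$, the set $(A_i)_{>y}$ splits into at most $C$ intervals, on each of which $P(y,\cdot)$ is almost constant.

*Proof.* For $i=0$ there is nothing to prove. Suppose $A_{i-1}$ is given, and let $v^*$ consist of its $i-1$ largest points. We obtain $A_i$ by applying 1.3 to $A_{i-1}\setminus v^*$, with an opponent who pursues the three tasks below at once. The list will have at most $|A_i|^C$ items, so $|A_{i-1}|\ge2^{|A_i|^C}$ suffices. This gives the stated bound on $N$. Partial functions are extended arbitrarily before they are listed.

*Clause (a).* Regard $\chi_{g,j}$ as a function of all but its last $i-1$ coordinates, and write the remaining ones as $(y,x)$. As soon as all points of $y$ have been chosen, list $x\mapsto\chi_{g,j}(y,x)$.

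*Clause (b).* The cases $j<i$ are inherited from $A_{i-1}$. For $j=i$, fix $g$, say $X$-valued, and a tuple $w$ of $n-i$ chosen points. Write $a(x)=g(w,x,v^*)$. We divide the points chosen after $w$ into consecutive phases. Each phase has a set $V$ that contains $a(x)$ for all $x$ in this and later phases. The first phase has $V=X$.

After a point is chosen, consider each set $T$ of at most $L$ points of the current phase that contains this point. If $a(T)\subseteq E(V,b)$ for some $b$, fix such a $b_T$, and list the colouring that records whether $a(x)\in E(V,b_T)$.

If the value at the next chosen point lies in one of these sets $E(V,b_T)$, then so do all later values. In that case a new phase begins at that point, with $E(V,b_T)$ in place of $V$. Otherwise no later value lies in any of these sets, and the phase continues.

The rank of $V$ drops at each change, so there are at most $\rho+1$ phases. The values in a phase are free in its set $V$, hence settled by 1.5(1). By (a) for $A_{i-1}$, the colouring $\chi_{g,i}$ does not depend on $v$. So the conclusion passes from $v^*$ to every $v$.

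*Clause (c).* Put $k=k(i-1)$, and write a member of $[A_{i-1}]^k$ as $(y,z)$ with $z$ a single point. Clause (c) for $A_{i-1}$ gives cuts $h_1(y,z)\le\dots\le h_C(y,z)$, possibly infinite, and values $\gamma_0(y,z),\dots,\gamma_C(y,z)$ with the following property:

$(**)$ $P(y,z,\cdot)$ is almost $\gamma_p(y,z)$ on the set of those $x\in(A_{i-1})_{>z}$ for which exactly $p$ of the cuts are at most $x$.

As soon as $y$ has been chosen, list the colourings $\gamma_p(y,\cdot)$ and the thresholds $h_p(y,\cdot)$. By 1.3, the set $(A_i)_{>y}$ splits into at most $C+1$ intervals, on each of which the same thresholds are short. Let $I$ be one of them, with $p$ short thresholds. For $z\in I$ and $x\in(A_i)_{>z}$, exactly $p$ of the cuts are at most $x$. Also $\gamma_p(y,z)$ does not depend on $z$. Hence $P(y,\cdot)$ is almost constant on $I$.

This proves the assertion of (c) for tuples $y$ of length $k-1$. We now lower the length to $k(i)$ without shrinking $A_i$.

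Suppose the assertion holds for length $k'$, where $k(i)<k'<k$, and let $y$ have length $k'-1$. By $(*)$, the position $k'$ belongs to just one of the two sets, say $e_1$, and is its $j$-th member from the top for some $j\le i$. Let $w$ be the part of $y$ in the positions of $e_1$. For fixed $v$ we have
$$P(y,x,v)=R(f_1(w,x,v'),b),$$
where $v'$ is a part of $v$ and $b$ does not depend on $x$.

Split $(A_i)_{>y}$ into the intervals that (b) gives for $w$. Let $I$ be one of them. We may assume $|I|\ge2L$. Let $B$ consist of its first $2L-1$ points. Apply the assertion for length $k'$ to $(y,x)$ for each $x\in B$, and take the common refinement of the resulting partitions of $I\setminus B$. It has boundedly many intervals $J$. On each of them $P(y,\cdot)$ is almost constant by 1.6. It is also almost constant on $B$, which has bounded size. $\square_{1.7}$

**1.8 Proof of Lemma 1.1.** Take $A_{n-1}$ from 1.7, with $s$ a large power of $m$. We shall shrink it a bounded number of times, each time keeping a fixed positive power of its size.

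Let $v^*$ consist of its $n-1$ largest points. Apply 1.5(2) to each function $x\mapsto g(x,v^*)$ on the remaining points. By 1.7(a), clause 1.7(b) holds on the resulting set for $j=n$ as well.

Next we treat the systems and patterns one at a time. Let $J_0$ be the current set, and put $k=k(n-1)$. By $(*)$, each of the positions $1,\dots,k-1$ belongs to just one of $e_1,e_2$. For $p=1,\dots,k-1$ we choose sets $B_p<J_p$ inside $J_{p-1}$. The boundedly many tuples $y\in B_1\times\dots\times B_{p-1}$ determine, through 1.7(b) for position $p$, boundedly many partitions of $J_{p-1}$. Take the largest interval of their common refinement. Let $B_p$ be its first $2L-1$ points, and let $J_p$ be the rest.

For $y\in B_1\times\dots\times B_{k-1}$, take cuts and values as in $(**)$ from 1.7(c) for $A_{n-1}$. There are only boundedly many functions $\gamma_p(y,\cdot)$ and $h_p(y,\cdot)$. By the pigeonhole principle, make all the former constant on a subset of $J_{k-1}$. Apply 1.2 to the latter, with $Q$ bounded, and take one point from each $S_j$. We get a set $J$ of polynomial size on which each threshold is either long or short at every point.

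As in 1.7, each of these colourings $P(y,\cdot)$ is almost constant on $J$. Apply 1.6 with $B=B_{k-1},\dots,B_1$ in turn. It follows that $P$ itself is almost constant on $J$.

We end with a set of size $M$ on which every pattern colouring of every system is almost constant, and $M$ is as large a power of $m$ as we wish. In a random $m$-element subset, the expected number of exceptional tuples is at most
$$\sum_{q\le2n}CM^{q-1}(m/M)^q\le Cm^{2n}/M<1.$$
A subset with no exceptional tuple is as required. $\square_{1.1}$

## §2 The dependent canonization lemma

**2.1 Definition.** Let $\varphi\subseteq X_1\times\dots\times X_\ell$. Call $S\subseteq[\ell]$ *proper* if $\emptyset\ne S\ne[\ell]$. For proper $S$, regard $\varphi$ as a binary relation $\varphi_S(a;b)$ with $a\in\prod_{j\in S}X_j$ and $b\in\prod_{j\notin S}X_j$. For $\sigma\in\{0,1\}^r$, let $\varphi^{S,\sigma}$ be the $|S|$-ary relation on $\prod_{j\in S}X_j^r$ which says of $a^1,\dots,a^r$ that
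$$\exists b\ \bigwedge_{i\le r}\bigl(\varphi_S(a^i;b)=\sigma_i\bigr).$$
By induction on $\ell$, call $\varphi$ *tame* if for every proper $S$ the relation $\varphi_S$ has finite VC dimension and all the relations $\varphi^{S,\sigma}$ are tame.

Unary relations are tame, and hence so are binary relations of finite VC dimension. Every relation definable in a dependent structure is tame, because the $\varphi^{S,\sigma}$ are again definable.

**2.2 Lemma (Dependent canonization).** For every tame $\varphi$ there is $\Delta$ such that $h_\varphi(n)\le n+\Delta-1$ for all $n$. If $\varphi$ is binary, and it and its transpose have VC dimension at most $d$, then $\Delta=3\cdot2^{d+2}$ will do.

**Explanation of the proof.** We ramify $n+O(1)$ times and set aside a block of points after each ramification. To compare two tuples, we move their entries one at a time into these blocks, starting from the top.

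At most $n$ positions belong to all the $e_j$, and each of these uses up one ramification. By induction on $\ell$, we may assume that the relations $\varphi^{S,\sigma}$ have already been canonized by the same ramifications. Finite VC dimension then implies that all but boundedly many of the other positions have no influence at a typical tuple. Those positions can be moved at no cost.

In this section the sets $e_j$ of a pattern may have different sizes, and $f_j$ has $|e_j|$ arguments. The *depth* of a position is
$$\operatorname{dp}(k)=\max_j|e_j\cap[k,q]|.$$
It is non-increasing in $k$.

**2.3 Definition.** A *$T$-ladder of width $K$* is a sequence $Z_1>Z_2>\dots>Z_{T+1}$ of sets of $K$ integers. The points of $Z_j$ have *level* $\lambda(x)=j$. To *thin* a ladder is to replace the $Z_j$ by subsets of a common size.

The ladder *respects* a colouring $\chi$ of increasing tuples if, for every $j\le T$,
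$$\chi(w,x,v)=\chi(w,x',v)$$
whenever these are increasing tuples from the ladder, the points $x,x'$ have level at least $j$, and all entries of $v$ have level less than $j$. Thinning preserves this property.

**2.4 Claim.** For all $T$ and $c$ there is $c'$ with the following property. Let $K\ge2$ and $N\ge\beth_T(K^{c'})$. Then any family of at most $c$ two-colourings on $[N]$, each of arity at most $c$, is respected by some $T$-ladder of width $K$.

*Proof.* Put $A_0=[N]$. For $j=1,\dots,T$ apply 1.3 to $A_{j-1}$. As soon as $w$ has been chosen, list $x\mapsto\chi(w,x,v)$ for every $\chi$ in the family and every tuple $v$ from $Z_1\cup\dots\cup Z_{j-1}$ of the right length. The list has polynomial size. Let $Z_j$ consist of the $K$ largest points obtained, and let $A_j$ consist of the others. Finally choose $Z_{T+1}\subseteq A_T$. $\square_{2.4}$

**2.5 Claim.** For every tame $\varphi$ there is $\Delta=\Delta(\varphi)$ with the following property. Call an increasing tuple $x$ from a ladder *admissible* for a pattern if
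$$\lambda(x_k)\ge\operatorname{dp}(k)+\Delta\qquad\text{for every position }k.$$
For each pattern and each $T$ there is $c$ such that, for every system $f$, there is a family $\mathcal C$ of at most $c$ two-colourings, of arity at most $c$, for which:

$(\otimes)$ for all $K\ge2$, every $T$-ladder of width at least $K^c$ that respects $\mathcal C$ can be thinned to width $K$ so that $P$ is constant on the admissible tuples.

The essential point is that $\Delta$ does not depend on the pattern.

*Proof.* We use induction on $\ell$. Let $d$ bound the VC dimensions of the relations $\varphi_S$, and put $\Lambda=2^{d+2}$. If $\ell=1$, let $\Delta_1=0$. Otherwise let
$$\Delta_1=\Lambda+\max\{\Delta(\varphi^{S,\sigma}):S\text{ proper},\ \sigma\text{ of length at most }2^\Lambda\}.$$
Put
$$\Delta=\Delta_1+(2^\ell-2)(\Lambda-1)+1.$$
Thus $\Delta=1$ for $\ell=1$, and $\Delta=3\Lambda$ for $\ell=2$.

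Fix the pattern, $T$ and $f$. We may assume $T+1\ge\operatorname{dp}(1)+\Delta$, since otherwise no tuple is admissible. For non-empty $S\subseteq[\ell]$, the *class* $U_S$ is the set of positions that belong to $e_j$ exactly for $j\in S$. The class is *proper* if $S$ is.

*Stage A: grids.* Let $S$ be proper and $I\subseteq U_S$. Suppose that either $|I|=\Lambda$ and $r=2$, or $|I|=1$ and $r=d+1$. Form a new pattern from the sets $e_j$, $j\in S$, by discarding the positions outside their union and replacing each position of $I$ by $r$ consecutive positions.

We call an increasing tuple for the new pattern an *$(I,r)$-grid*. By selecting one of the $r$ entries at each position of $I$ and applying the functions $f_j$, $j\in S$, we obtain from it a family of points of $\prod_{j\in S}X_j$ indexed by $[r]^I$. For $\sigma:[r]^I\to\{0,1\}$, let $P^\sigma$ record whether some $\varphi_S(\cdot;b)$ induces $\sigma$ on this family.

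Then $P^\sigma$ is a pattern colouring for the tame relation $\varphi^{S,\sigma}$, whose arity is less than $\ell$. The $j$-th function of its system lists the values of $f_j$ over all the selections. Let $\mathcal C$ consist of $P$ and of the families that the induction hypothesis gives for all the $P^\sigma$.

Call a $q$-tuple or a grid from the ladder *deep* if each entry that comes from position $k$ has level at least $\operatorname{dp}(k)+\Delta_1$. The new pattern increases depths by at most $\Lambda$. So deep grids are admissible for $\varphi^{S,\sigma}$.

Apply the induction hypothesis to the $P^\sigma$ in turn. We obtain a ladder on which

$(\oplus)$ each $P^\sigma$ is constant on the deep grids of its shape.

Its width $W$ is as large a power of $K$ as we wish. Deep grids of every shape exist inside $Z_{T+1}$. Implied constants below depend only on $\varphi$, $T$ and the pattern.

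*Stage B: few alternations.* Let $k$ lie in a proper class $U_S$. Fix all entries of a deep tuple except the $k$-th, and let that entry increase through the values that keep the tuple deep. We claim that $P$ changes its value at most $2d$ times.

Otherwise we see an alternating word of length $2d+2$, and it contains every $\sigma\in\{0,1\}^{d+1}$ as a subsequence. The functions $f_j$ with $j\notin S$ do not involve position $k$, so their values provide a fixed $b$. Thus each $P^\sigma$ equals $1$ on some deep $(\{k\},d+1)$-grid. By $(\oplus)$ they all equal $1$ on the same grid. Its $d+1$ points are shattered, a contradiction.

*Stage C: few active positions.* Let $I\subseteq U_S$, with $S$ proper and $|I|=\Lambda$. Call $k\in I$ *live in $I$* if $P^\sigma=1$ on deep $(I,2)$-grids for one of the two non-constant functions $\sigma:[2]^I\to\{0,1\}$ that depend only on the $k$-th coordinate.

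Not all members of $I$ are live in $I$. Otherwise there is $I'\subseteq I$ of size $2^{d+1}$ for which these functions have the same sign, both increasing or both decreasing for any two members of $I'$. Choose $p_1,\dots,p_{d+1}\in[2]^I$ so that $(p_1(k),\dots,p_{d+1}(k))$ runs through $[2]^{d+1}$ as $k$ runs through $I'$. In any deep grid, the points indexed by $p_1,\dots,p_{d+1}$ are then shattered, a contradiction.

Call a position *idle* if it lies in some such set $I$ and is not live in $I$. Call all other positions *active*; they include the positions of $U_{[\ell]}$. By the preceding paragraph, each proper class has fewer than $\Lambda$ active positions. Define
$$\tau(k)=\Delta_1+\operatorname{dp}(k)+\bigl|\{k'\ge k:\ k'\text{ is active and lies in a proper class}\}\bigr|.$$
The function $\tau$ is non-increasing. If $k<q$ is active, then $\tau(k)>\tau(k+1)$: for $k\in U_{[\ell]}$ the depth increases, and otherwise the last term does. Moreover, every admissible $x$ satisfies $\lambda(x_k)>\tau(k)$. In particular $\tau(k)\le T$.

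*Stage D: steady tuples.* Write $z^+$ for the next point of the ladder above a point $z$. Call a deep tuple $z$ *steady* if both of the following hold:

- each $z_k^+$ exists, has the same level as $z_k$, and is below $z_{k+1}$ when $k<q$;
- $P(z)$ is unchanged when any set of entries $z_k$, with $k$ in proper classes, is replaced by the corresponding $z_k^+$.

Only $O(W^{q-1})$ deep tuples are not steady. This is clear for failures of the first condition. If only the second fails, then there are a set $J$ and a position $k\notin J$, all in proper classes, such that the replacements at $J$ and at $J\cup\{k\}$ give different colours. Given $J$, $k$ and the other entries, Stage B leaves at most $2d$ possibilities for $z_k$.

*Stage E: moving the entries.* A *reference tuple* is an increasing $y$ with $y_k\in Z_{\tau(k)}$ for all $k$. There are $\Omega(W^q)$ of them. For admissible $x$ and a reference tuple $y$, put
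$$z^k=(x_1,\dots,x_k,y_{k+1},\dots,y_q),\qquad0\le k\le q.$$
Since $x_k<y_k$, these tuples are increasing, and they are deep. We claim that if they are all steady, then $P(z^k)=P(z^{k-1})$ for every $k\ge1$.

Suppose $k$ is active. Then $x_k$ and $y_k$ have level at least $\tau(k)$, while $y_{k+1},\dots,y_q$ have smaller level. The equality holds because the ladder respects $P$.

Suppose $k$ is idle, and let $I\subseteq U_S$ witness this. Form an $(I,2)$-grid from $z^k$ by using the pair $\{x_k,y_k\}$ at position $k$, and the pair $\{z_i^k,(z_i^k)^+\}$ at each other $i\in I$. By steadiness this is an increasing tuple and a deep grid. Let $b$ be given by the values of the $f_j$, $j\notin S$, at $z^k$; these do not involve the positions of $I$. By steadiness again, $\varphi_S(\cdot;b)$ equals $P(z^k)$ on the half of the grid that uses $x_k$, and $P(z^{k-1})$ on the half that uses $y_k$. If the two values differed, $k$ would be live in $I$. This proves the claim.

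So $P(x)=P(y)$ unless some $z^k$ is not steady. By Stage D there are only $O(W^{2q-1})$ such pairs $(x,y)$. Hence for some reference tuple $y$, all but $O(W^{q-1})$ admissible $x$ satisfy $P(x)=P(y)$.

Choose independently a random $K$-element subset of each $Z_j$. The expected number of exceptional tuples that survive is $O(W^{q-1}(K/W)^q)=O(K^q/W)$, which is less than $1$ for suitable $c$. This proves $(\otimes)$. $\square_{2.5}$

**2.6 Proof of Lemma 2.2.** Given $t$ $n$-systems, put $T=n+\Delta-1$. Take the union of the families $\mathcal C$ from 2.5 over all these systems and all patterns with $|e_j|=n$. By 2.4, if $N\ge\beth_T(m^c)$ with $c$ large enough, this union is respected by a $T$-ladder whose width is as large a power of $m$ as we wish. Thin it once for each system and pattern, ending with width $m$.

All depths are at most $n$, so every increasing tuple from $Z_{T+1}$ is admissible. Hence all the systems are canonical on $Z_{T+1}$. $\square_{2.2}$

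## §3 The lower bounds

Let $\varphi$ be non-constant, and fix one $\ell$-tuple that satisfies it and one that does not. Any two-colouring of $n$-sets can be *coded* by an $n$-system: let $(f_1(u),\dots,f_\ell(u))$ be the first or the second of these tuples, according to the colour of $u$. The pattern $e_1=\dots=e_\ell$ shows that the colouring is constant wherever the system is canonical.

By Erdős [Er], for $m\ge3$ the pairs from $\lfloor2^{m/2}\rfloor$ points have a two-colouring with no monochromatic $m$-set. Hence $h_\varphi(2)\ge1$.

Order $\{0,1\}^s$ lexicographically, and let $\delta(x,y)$ be the first coordinate at which $x$ and $y$ differ. For $x<y<z$, the numbers $\delta(x,y)$ and $\delta(y,z)$ are distinct, and $\delta(x,z)$ is their minimum.

Given $x_0<\dots<x_m$, put $i_a=\delta(x_a,x_{a+1})$. The set is a *right comb* if the $i_a$ increase; then $\delta(x_a,x_b)=i_a$ for $a<b$. It is a *left comb* if they decrease; then $\delta(x_a,x_b)=i_{b-1}$ for $a<b$. A set is a comb if the truth value of $\delta(x,y)<\delta(y,z)$ is the same for all its increasing triples.

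**3.1 Claim.** If $\varphi$ is non-constant and $n\ge2$, then $h_\varphi(n+1)\ge h_\varphi(n)+1$. In particular $h_\varphi(n)\ge n-1$.

*Proof.* It suffices to show that $ER_\varphi(n,t;m)>s$ implies $ER_\varphi(n+1,t+1;m+n-1)>2^s$. Take $t$ systems on $[s]$ with no common canonical $m$-set. For each such system $f$, define an $(n+1)$-system on $\{0,1\}^s$ by
$$f'_j(y_0,\dots,y_n)=f_j\bigl(\{\delta(y_0,y_1),\dots,\delta(y_{n-1},y_n)\}\bigr)$$
when this set has $n$ elements, and arbitrarily otherwise. Add one system that codes the truth value of $\delta(y_0,y_1)<\delta(y_1,y_2)$.

Suppose all these systems are canonical on a set of size $m+n-1$. Removing its top $n-2$ points leaves a comb $x_0<\dots<x_m$. For $a_1<\dots<a_n$, represent the set $\{i_{a_1},\dots,i_{a_n}\}$ by $(x_{a_1},\dots,x_{a_n},x_m)$ in a right comb, and by $(x_0,x_{a_1+1},\dots,x_{a_n+1})$ in a left comb.

The value of $f'_j$ at the representative equals the value of $f_j$ at the set. The order type of $\ell$ such sets determines the order type of their representatives. So the original systems are canonical on $\{i_0,\dots,i_{m-1}\}$, a contradiction. $\square_{3.1}$

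**3.2 Claim.** We have $h_\varphi(2)\ge2$ in each of the following cases:

(1) $\varphi$ is an unstable binary relation;

(2) $\varphi$ is the relation $x_1-x_2=x_3-x_4$ on $\mathbb R$.

*Proof.* In each case we use three systems on $\{0,1\}^s$. The first forces a canonical set to be a comb. The second is built from a function $f$ and is not canonical on any large right comb. The third is built in the same way from $(x,y)\mapsto f(\bar y,\bar x)$, where the bar complements all coordinates. Complementation reverses the order and preserves $\delta$, so the third system excludes large left combs.

(1) This is essentially the construction of [RRSSS]. By instability, every finite linear order admits maps $\alpha,\beta$ such that $\varphi(\alpha(p),\beta(p'))\Leftrightarrow p\le p'$. So any function $f$ into a finite linear order gives a system $(\alpha\circ f,\beta\circ f)$ that expresses $f(u)\le f(v)$. For the first system use the function $\delta$.

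Let $s=\lfloor2^{m/2}\rfloor$, and let $G:[[s]]^2\to\{0,1\}$ have no monochromatic $m$-set. Define $f(x,y)\in\{0,1\}^s$ as follows. Its $p$-th coordinate is $y(p)+G(\delta(x,y),p)\bmod2$ if $p>\delta(x,y)$, and $0$ otherwise.

In a right comb $x_0<\dots<x_m$, let $a<b<m$. The strings $f(x_a,x_b)$ and $f(x_a,x_m)$ first differ at $i_b$, and the former is smaller if and only if $G(i_a,i_b)=0$. Canonicity would therefore make $\{i_0,\dots,i_{m-1}\}$ monochromatic. Hence $ER_\varphi(2,3;m+1)>2^s$.

(2) The first system is $(\delta,\delta,0,0)$. It forces a comb because, for $x<y<z$, we have $\delta(x,y)=\delta(x,z)$ exactly when $\delta(x,y)<\delta(y,z)$.

Let $s=2^r$. The *dyadic intervals* of $[s]$ are those obtained from $[s]$ by repeated halving. Let $D(i,i')$ be the smallest one containing $i$ and $i'$. Choose reals $\xi(D,\eta)$ that are linearly independent over $\mathbb Q$, where $D$ is dyadic and $\eta\in\{0,1\}^{\max D}$. Put
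$$f(x,y)=\sum_{D\ni\delta(x,y)}\xi\bigl(D,\ y{\restriction}[\max D]\bigr).$$
The second system is $(f,f,f,f)$.

In a right comb $x_0<\dots<x_m$, let $a<b<c<m$. The difference $f(x_a,x_c)-f(x_b,x_c)$ involves exactly the dyadic intervals that contain just one of $i_a,i_b$. Their largest endpoint is $\max D(i_a,i_b)$. Since $x_c$ and $x_m$ first differ at $i_c$, we get
$$f(x_a,x_c)-f(x_b,x_c)=f(x_a,x_m)-f(x_b,x_m)\iff i_c\notin D(i_a,i_b).$$
If this always holds, the intervals $D(i_0,i_b)$, $1\le b<m$, strictly increase. If it never holds, then $D(i_b,i_{b+1})$ lies in the right half of $D(i_{b-1},i_b)$, so these intervals strictly decrease. Either way $m-1\le r$. Hence $ER_\varphi(2,3;r+3)>2^{2^r}$. $\square_{3.2}$

**3.3 Proof of 0.1, 0.2 and 0.3.** Theorem 0.1(a) follows from 1.1 and 3.1. Theorem 0.1(b) follows from 2.2, 3.2(1) and 3.1.

For 0.1(c), the upper bound is Ramsey's theorem for $2n$-tuples. For the lower bound, recall that every finite $0$–$1$ matrix occurs in $R$. So for any two-colouring $\chi$ of $[[N]]^{2n}$ there is an $n$-system with $R(f_1(u),f_2(v))=\chi(u,v)$ whenever $u<v$. A two-colouring of $2n$-sets is the same as a $2n$-system for a non-constant unary relation $\psi$ on two points. Hence $h_R(n)\ge h_\psi(2n)\ge2n-1$ by 3.1.

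In Theorem 0.2, the integers $h_\varphi(n)-n$, for $n\ge2$, are at least $-1$ and non-decreasing by 3.1. They are bounded by 2.2, so they are eventually constant. The last assertion of 0.2 is 0.1(c).

Proposition 0.3(2) follows from 3.2(2) and 3.1.

For 0.3(1) we use [CFPSS, Theorem 1.3]. It says that for each $k\ge2$ there is a bound on dimension and description complexity, and a constant $c>0$, for which the Ramsey function of $k$-ary semialgebraic relations on sequences of points is at least $\beth_{k-2}(cm)$. Take $k=2n$. Let $R(a,b)$ be the binary semialgebraic relation in which $a$ lists a description of such a relation together with its first $n$ arguments, and $b$ lists its last $n$ arguments. Each sequence of points gives an $n$-system for $R$, and a canonical set is homogeneous for the described relation. Hence $h_R(n)\ge2n-2$, so $e(R)\ge n-2$. As $n$ is arbitrary, the numbers $e(R)$ are unbounded. $\square_{3.3}$

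**3.4 Remark.** We leave three questions open. What is the largest possible $e(R)$ for binary relations of VC dimension $d$? Is $e(\varphi)$ bounded on relations definable in stable structures? Does every relation definable in a $k$-dependent structure (see [ChPaTa]) have height at most $kn+O(1)$? Theorem 0.2 is the case $k=1$ of the last question.
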